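\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}

\begin{document}
\title{\bf Branched coverings and a dense family of non-invariant
solutions of the heavenly equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct exact solutions of the heavenly equation from branched
coverings of the Riemann sphere which carry a distribution of charges.
Coverings of degree one give the non-invariant solutions of Martina,
Sheftel and Winternitz. The main result is that the enlarged family is
locally dense among all solutions. For either sign in the equation, every
smooth solution is, on a neighbourhood of any point, a $C^\infty$ limit
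of non-invariant members of the family which have finitely many point
charges. These members are determined by finitely many algebraic
equations, and they can be made to agree with the given solution to any
finite order at the point. A counterexample shows that the neighbourhood
cannot be replaced by an arbitrary ball in the domain of the solution.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A basic question about a method for obtaining exact solutions of a partial
differential equation is how much of the solution manifold it reaches. We
study this question for the heavenly, or Boyer--Finley, equation
\begin{equation}
u_{z\bar z}=\kappa (e^u)_{tt},\qquad \kappa=\pm1,
\label{heav}
\end{equation}
where $u$ is a real function of $x=(z,\bar z,t)$. It describes self-dual
Einstein spaces with a rotational Killing vector \cite{bf}. It is elliptic
for $\kappa=-1$ and hyperbolic for $\kappa=1$. A solution is called
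{\it non-invariant} if no one-parameter group of point symmetries of
(\ref{heav}) preserves it.

Martina, Sheftel and Winternitz \cite{msw} applied group foliation to
(\ref{heav}). With an Ansatz for the resolving system they obtained
\begin{equation}
e^u=\frac{|t+b(z)|^2\,|c'(z)|^2}{\bigl(1-\kappa|c(z)|^2\bigr)^2},
\label{sol}
\end{equation}
where $b$ and $c$ are arbitrary holomorphic functions, and they proved
non-invariance for generic $b$. (For $\kappa=1$ we have applied a Cayley
transformation to their $c$. For $\kappa=-1$ see also Calderbank and Tod
\cite{ct}.) All these solutions satisfy $u_{z\bar zt}=0$, so they are far
from being dense.

Larger families come from Krichever's algebraic orbits \cite{kri}, from
hodograph methods and hydrodynamic reductions \cite{mm,sh,fks} and from
string equations \cite{mam}. With the discrete data fixed, such a family
involves finitely many functions of one variable, while the general
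solution involves two functions of two variables. The twistor construction
\cite{tt} describes general solutions, but by a non-linear Riemann--Hilbert
problem rather than by finitely many equations. Ferapontov and Kruglikov
\cite[Appendix]{fk} remark that the hydrodynamic reductions of an
integrable equation, taken together, are dense in the weak sense of
satisfying no additional differential constraint. We know of no earlier
theorem which approximates an arbitrary solution of (\ref{heav}) by exact
ones.

In this paper we first show that (\ref{sol}) remains a solution when $c$
is a branch of an algebraic function whose branch points move with $x$
according to an explicit finite system of equations
(Theorem~\ref{th:exact}). Our main result, Theorem~\ref{th:main}, is that
{\it every smooth solution of (\ref{heav}) is locally a $C^\infty$ limit of
non-invariant solutions of this form with $e^u$ algebraic}, and that a
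finite jet can be interpolated at the same time. No analyticity or
genericity is assumed. Theorem~\ref{th:global} disproves the corresponding
global statement.

The method is as follows. Theorem~\ref{th:exact} is proved by Krichever's
argument \cite{kri}. The closest earlier construction is that of
Ferapontov, Korotkin and Shramchenko \cite{fks}. The difference is that
here $z$ is the position of a logarithmic singularity, so that the simplest
case is (\ref{sol}). Next we encode an analytic solution by a canonical
map, following Takasaki and Takebe \cite{tt}. We approximate this map by
compositions of two elementary birational maps, which are classical
analogues of Katz's addition and middle convolution \cite{katz}. The scheme
of this approximation comes from Anders\'en--Lempert theory \cite{al,fr}.
The key observation is that these compositions produce solutions with
finitely many point charges. For non-analytic solutions we use holomorphic
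discs with boundary on a totally real surface, as LeBrun and Mason \cite{lm}
do. We construct that surface by means of a Radon transform, in a way
related to the work of Bohr, Monard and Paternain \cite{bmp} on geodesic
flows.

\section{Two-form and first integrals}
\label{sec:form}

We recall a standard representation of (\ref{heav}), see \cite{kri,tt}.
Let $r=e^{u/2}$, let $p$ be a complex variable and put
\begin{equation}
\omega=\omega_0+\mathcal F,\qquad
\omega_0=d\Bigl(\ln p\,dt-\frac rp\,dz+\kappa rp\,d\bar z\Bigr),
\label{omega}
\end{equation}
where $\mathcal F=f_1\,dt\wedge dz+f_2\,dt\wedge d\bar z
+f_3\,dz\wedge d\bar z$ is independent of $p$. Then
\[
\omega\wedge\omega=2\Bigl[\frac{r_{\bar z}-rf_2}{p}+\kappa p(r_z+rf_1)
+f_3-2\kappa rr_t\Bigr]\frac{dp}{p}\wedge dt\wedge dz\wedge d\bar z .
\]
This vanishes exactly when $f_1=-u_z/2$, $f_2=u_{\bar z}/2$ and
$f_3=\kappa(e^u)_t$. With these values $d\mathcal F=0$ is the equation
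(\ref{heav}).

\begin{proposition}\label{pr:form}
The function $u=2\ln r$ solves (\ref{heav}) if and only if there is a
closed form $\mathcal F$, independent of $p$, with $\omega\wedge\omega=0$.
\end{proposition}

For a solution, the kernel of $\omega$ is an integrable distribution
spanned by
\begin{equation}
\begin{split}
L_1&=p\,\partial_z-r\,\partial_t-\bigl(r_t+\tfrac12pu_z\bigr)p\,\partial_p,\\
L_2&=\partial_{\bar z}-\kappa rp\,\partial_t
+\bigl(\kappa pr_t+\tfrac12u_{\bar z}\bigr)p\,\partial_p .
\end{split}
\label{lax}
\end{equation}
These fields are regular and independent at $p=0$ too. A {\it first
integral} is a function annihilated by both of them.

We write $p^*=\kappa/\bar p$ and $f^\sharp(x,p)=\overline{f(x,p^*)}$, and
extend $\sharp$ to differential forms. Then $\omega_0^\sharp=-\omega_0$,
and $\omega^\sharp=-\omega$ for a solution.

\section{Solutions attached to branched coverings}
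\label{sec:exact}

Fix an integer $n\ge1$, an antiholomorphic involution $X\mapsto X^\dagger$
of the Riemann sphere, and the following data:
\begin{enumerate}
\item holomorphic functions $b$ and $\phi$, with $\phi'\ne0$, on a disc
centred at $z_0$;
\item finitely many points $X_j$ of the sphere, not necessarily distinct,
with integers $k_j\ge1$ and complex numbers $m_j$;
\item finitely many smooth compact arcs $\gamma_l$ with arbitrary
continuous functions $g_l$ on them.
\end{enumerate}
We require that $b(z_0)+\sum m_j+\sum\int_{\gamma_l}g_l\,dX$ be real.

The unknown is a rational function $R(p)$ of degree $n$ satisfying
$R(p^*)=R(p)^\dagger$, together with a lift of the data to the $p$-sphere.
The lift consists of points $p_j$ at which $R$ takes the value $X_j$ with
multiplicity $k_j$, and of branches $c$, $c_l$ with
\[
R\bigl(c(\xi)\bigr)=\phi(\xi)\quad(\xi\in[z_0,z]),\qquad
R\bigl(c_l(X)\bigr)=X\quad(X\in\gamma_l),
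\]
which avoid the critical points of $R$. For constant $b$ only the point
$c(z)$ is needed. We write $c=c(z)$ and $c'=\phi'(z)/R_p(c)$.

Define a distribution of charges $\nu_+$ by
\begin{equation}
\begin{split}
\int f\,d\nu_+={}&\bigl(t+b(z)\bigr)f(c)
-\int_{z_0}^zb'(\xi)f\bigl(c(\xi)\bigr)\,d\xi\\
&+\sum_jm_jf(p_j)+\sum_l\int_{\gamma_l}g_l(X)f\bigl(c_l(X)\bigr)\,dX .
\end{split}
\label{charges}
\end{equation}
Let $\nu$ be obtained by adding to each charge $m$ at $q$ the mirror charge
$-\bar m$ at $q^*$. Its total charge is zero. Hence the differential
\[
E(p)\,dp,\qquad E(p)=\int\frac{d\nu(q)}{p-q},
\]
is covariant under M\"obius transformations of $p$. We impose the condition
\begin{equation}
\operatorname{ord}_q(E\,dp)\ge\operatorname{ord}_q(dR)\quad
\text{at every critical point $q\ne p_j,p_j^*$ of $R$},
\label{crit}
\end{equation}
where $dR$ is computed in a local coordinate on the target. For a simple
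finite critical point this says $E(q)=0$. So there is one equation for
each movable simple branch point.

Suppose that $R$ and the lift depend smoothly on $x$ and satisfy
(\ref{crit}). After a M\"obius transformation commuting with $*$, we may
assume that $\infty$ is neither critical nor charged. Put
$S=\int\ln(p-q)\,d\nu(q)$. For
$\partial=\partial_t,\partial_z,\partial_{\bar z}$, the derivative at a
fixed value of $R$ is
\[
\hat\partial=\partial+v\,\partial_p,\qquad v=-\partial R/R_p .
\]
The function $v$ is rational in $p$ and is $O(p^2)$ at infinity. It is
regular at $p_j$ and $p_j^*$, because the values and multiplicities of $R$
there are fixed. At any other critical point $q$ it has a pole of order at
most $\operatorname{ord}_q(dR)$. A charge $q$ lying over a fixed point
moves with the velocity $\partial q=v(q)$. Therefore the variation of $R$
contributes to $\hat\partial S$ the term
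\begin{equation}
I(p)=\int\frac{v(p)-v(q)}{p-q}\,d\nu(q).
\label{I}
\end{equation}
This is a rational function whose poles are among those of $v$, and its
principal parts there are those of $vE$. They vanish by (\ref{crit}). At
infinity $I$ is bounded, since $E=O(p^{-2})$. Thus $I$ is independent
of $p$.

The remaining contribution comes from the explicit dependence of
(\ref{charges}) on $x$. The two terms containing $b'(z)$ cancel. Modulo
functions of $x$ alone we obtain
\[
\hat\partial_tS\equiv\ln\frac{p-c}{p-c^*},\qquad
\hat\partial_zS\equiv-\frac{(t+b)c'}{p-c},\qquad
\hat\partial_{\bar z}S\equiv
-\frac{\kappa(t+\bar b)\bar c'}{\bar c^2(p-c^*)} .
\]
Introduce
\begin{equation}
\tilde p=e^{i\chi}\frac{p-c}{1-\kappa\bar cp},\qquad
r=e^{i\chi}\frac{(t+b)c'}{1-\kappa|c|^2},
\label{normal}
\end{equation}
with $\chi(x)$ real and chosen so that $r>0$. Modulo functions of $x$, the
three derivatives become $\ln\tilde p$, $-r/\tilde p$ and
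$\kappa r\tilde p$. With $X=R(p)$ and $Y=E/R_p$ this means that
\[
dS=Y\,dX+\ln\tilde p\,dt-\frac r{\tilde p}\,dz+\kappa r\tilde p\,d\bar z
+\mathcal A,
\]
where $\mathcal A$ is a one-form in $x$. Hence
$\omega_0+d\mathcal A=dX\wedge dY$, and Proposition~\ref{pr:form} applies.
We have proved the following statement.

\begin{theorem}\label{th:exact}
Let $R$ and the lift depend smoothly on $x$ and satisfy (\ref{crit}), and
suppose that $t+b\ne0$ and $\kappa|c|^2\ne1$. Then (\ref{sol}), with
$R(c)=\phi(z)$ and $c'=\phi'(z)/R_p(c)$, is a solution of (\ref{heav}). The
functions $X$ and $Y$ are independent first integrals for it.
\end{theorem}

For $n=1$ the condition (\ref{crit}) is empty. The choice $R(p)=p$ gives
the solutions of \cite{msw}, with one point charge used to make the total
of $\nu_+$ real.

For $n=2$ take $X^\dagger=\bar X$, $\phi(z)=z$, $k_j=1$ and
$R=A+\frac12B(p+\kappa/p)$ with real $A,B$. Put
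\[
s(X)=\sqrt{(X-A)^2-\kappa B^2}=\tfrac12B(\kappa/p-p).
\]
The functions $1,s_A,s_B$ span the same space as $1$ and
$1/(p\pm\sqrt\kappa)$. So (\ref{crit}) says that $(A,B)$ is a critical
point of
\[
\re\Bigl[(t+b(z))s(z)-\int_{z_0}^zb's\,d\xi+\sum_jm_js(X_j)
+\sum_l\int_{\gamma_l}g_ls\,dX\Bigr].
\]
A non-degenerate critical point depends smoothly on $x$, and the solution is
\[
e^u=\frac{B^2\,|t+b(z)|^2}
{2|s(z)|^2\bigl(|z-A|^2+|s(z)|^2-\kappa B^2\bigr)} .
\]

For the approximation a small part of the family will suffice. By a
{\it point-charge solution} on a ball we mean a real-analytic solution
which, near each point of a dense open subset, is given by
Theorem~\ref{th:exact} with $\phi$ affine, $b$ constant and no arcs
$\gamma_l$. For such data
\begin{equation}
E(p)=\frac{t+b}{p-c}-\frac{t+\bar b}{p-c^*}
+\sum_j\Bigl(\frac{m_j}{p-p_j}-\frac{\bar m_j}{p-p_j^*}\Bigr).
\label{point}
\end{equation}

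These solutions are algebraic. To see this, use $\tilde p$ as the
coordinate $p$, so that $c=0$ and $r>0$. Consider those $x$ for which
$\phi(z)$ differs from $\phi(z)^\dagger$ and from all $X_j,X_j^\dagger$.
The solutions $(x,R,p_j)$ of our conditions form a semialgebraic set.

Take a smooth path in this set along which $x$ is fixed. By the argument
following (\ref{I}), the derivative of $S$ along the path, at fixed $X$, is
independent of $p$. Hence $Y=dS/dX$ does not change as a function of $X$,
and the algebraic curve parametrized by $p\mapsto(X,Y)$ is fixed. The
parametrization has degree one, because $p=0$ is the only pole of $Y\,dX$
over $\phi(z)$ and $R$ is unramified there. It can therefore change only by
a M\"obius map fixing $0$ and $\infty$, that is by $p\mapsto\epsilon p$.
The reality of $R$ gives $|\epsilon|=1$, and $r>0$ gives $\epsilon=1$.

The path is thus constant. Consequently the semialgebraic set has finite
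fibres over $x$, and its dimension is at most three.

\begin{proposition}\label{pr:alg}
For a point-charge solution $e^u$ is an algebraic function of $x$, and the
first integrals $X,Y$ are algebraic functions of $(x,p)$.
\end{proposition}

\section{Canonical maps and analytic solutions}
\label{sec:canon}

Let $\B$ be the ball $|z|^2+t^2\le1$. A {\it normalized disc} over
$x\in\B$ is a pair of functions
\begin{equation}
w=pe^{\ell(p)},\qquad Q=\frac zw+t+q(p),
\label{disc}
\end{equation}
where $\ell,q$ are holomorphic in $|p|<1$, $\ell(0)$ is real and $q(0)=0$.
We put $r=e^{-\ell(0)}$. The {\it flat} discs, which correspond to $u=0$,
are $w=p$, $Q=z/p+t+\kappa\bar zp$. For the form $\vartheta=Q\,dw/w$ we have
\begin{equation}
\oint_{|p|=1}\vartheta=2\pi it .
\label{period}
\end{equation}

Take a family of normalized discs which is smooth in $(x,p)$ up to $|p|=1$,
and let $\omega=d\ln w\wedge dQ$. By (\ref{disc}) the form
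$\omega-\omega_0$ is holomorphic in $p$ on the whole unit disc. Suppose
that $\omega^\sharp=-\omega$ on $|p|=1$. Then $\omega-\omega_0$ extends
holomorphically to the $p$-sphere, so it is a closed form in $x$ alone.
By Proposition~\ref{pr:form}, {\it the function $2\ln r$ is then a solution
of (\ref{heav})}.

Let $\D_\rho=\{\rho^{-1}\le|w|\le\rho,\ |Q|\le\rho\}$. A holomorphic map
\[
G(w,Q)=(we^{g_1},Q+g_2)
\]
is called {\it canonical} if $G^*\vartheta-\vartheta$ is exact. We put
$\|G\|_\rho=\sup_{\D_\rho}(|g_1|+|g_2|)$. Given $G$, we look for normalized
discs for which $(P,M)=G(w,Q)$ satisfies
\begin{equation}
P^\sharp=\kappa/P,\qquad M^\sharp=M\qquad\text{on }|p|=1.
\label{rh}
\end{equation}
This implies $\omega^\sharp=-\omega$.

We work in the Banach algebra of series $\sum f_kp^k$ with the norm
$\sum2^{|k|}|f_k|$. On its spectrum $\frac12\le|p|\le2$ the flat discs lie
in $\D_5$. By Cauchy's formula, substitution into a bounded holomorphic
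function on $\D_6$ is an analytic operation near these discs. We introduce
a real unknown $\gamma$ and solve
\[
(\ell+g_1)+(\ell+g_1)^\sharp=0,\qquad M-M^\sharp=i\gamma .
\]
For $G=\mathrm{id}$ the flat disc is a solution. The linearization there is
triangular, with the diagonal entries $\ell\mapsto\ell+\ell^\sharp$ and
$(q,\gamma)\mapsto q-q^\sharp-i\gamma$. These are isomorphisms onto the
$\sharp$-even and $\sharp$-odd subspaces respectively. So the implicit
function theorem applies, uniformly in $x\in\B$.

Since $G$ is canonical, (\ref{period}) gives $\oint M\,d\ln P=2\pi it$.
Applying $\sharp$ we get $\oint M^\sharp\,d\ln P=2\pi it$, and hence
$\gamma=0$.

\begin{proposition}\label{pr:inverse}
If $G$ is canonical and $\|G\|_6$ is small enough, then (\ref{rh}) has a
unique solution near the flat discs. It is real-analytic in $x$ and defines
a solution $u_G=2\ln r$ of (\ref{heav}). The map
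$G\mapsto u_G\in C^\infty(\B)$ is continuous.
\end{proposition}

Conversely, regard $z,\bar z,t$ as independent complex variables. Let $u$
be a real solution which is holomorphic and uniformly small on the polydisc
$\Pi=\{|z|,|\bar z|,|t|<10^4\}$. For $u=0$ the leaves of (\ref{lax}) are
the level sets of $p$ and $z+tp+\kappa\bar zp^2$. For small $u$ we can
therefore follow the leaves from the region $|z|,|\bar z|,|t|,|p|\le20$ to
the transversal $t=\bar z=0$. There $\omega=rp^{-2}dp\wedge dz$. Let $w$
and $\zeta$ be the first integrals which equal $p/r(z,0,0)$ and $z$ on this
transversal, and let $Q=\zeta/w$. Then
\begin{equation}
\omega=w^{-2}dw\wedge d\zeta=d\ln w\wedge dQ .
\label{darboux}
\end{equation}
At $p=0$ we have $w=0$ and $\zeta=z$. Comparing the polar parts of
(\ref{darboux}) and (\ref{omega}) we find
\begin{equation}
w=p/r+O(p^2),\qquad Q=z/w+t+\mathrm{const}+O(p).
\label{polar}
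\end{equation}
The constant vanishes because $\zeta=0$ at $x=0$. Thus $(w,Q)$ are
normalized discs close to the flat ones.

For $\frac1{20}\le|p|\le20$ we also use the transversal $z=\bar z=0$, where
$\omega=d\ln p\wedge dt$. Let $P,M$ be the first integrals equal to $p,t$
on it. They satisfy (\ref{rh}), since $\sharp$ preserves the foliation and
this transversal. Restricting $(w,Q)$ to the transversal expresses it as a
function of $(P,M)$ which is close to the identity. Let $G$ be its inverse.
It preserves $d\vartheta$, and by (\ref{period}) it preserves the period of
$\vartheta$. So $G$ is canonical, and $u=u_G$ by uniqueness.

\begin{proposition}\label{pr:direct}
A real solution which is holomorphic and sufficiently small on $\Pi$ equals
$u_G$ on $\B$ for a canonical map $G$. This map depends smoothly on $u$.
It is the identity for $u=0$, and $\|G\|_{10}\to0$ as $\sup_\Pi|u|\to0$.
\end{proposition}

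\section{Birational maps and point-charge solutions}
\label{sec:birat}

Fix a large real number $T$. The canonical maps
\[
K_s(w,Q)=\bigl(w(1+sQ/T),\,Q\bigr),\qquad 0\le s\le1,
\]
are close to the identity on $\D_{20}$. Besides $(P,M)$ we use the
coordinates $X=P$, $Y=(M+T)/P$, in which we define
\begin{equation}
A_f(X,Y)=\bigl(X,\,Y+f(X)\bigr),\qquad C_\mu(X,Y)=(X+\mu/Y,\,Y).
\label{katz}
\end{equation}
Here $\mu\in\mathbb C$ and $f$ is a finite sum of simple fractions
$m/(X-X_0)$. A {\it word} is a finite composition of such maps in which the
numbers $\mu$ add up to zero. The inverse of a word is a word.

Let $\Phi$ be a word. Take normalized discs, continuous on $|p|\le1$ and
real-analytic in $x$, for which $\Phi K_1(w,Q)$ satisfies (\ref{rh}).
Assume that each factor of $\Phi$ is regular along the corresponding image
of $|p|=1$. We claim that $2\ln r$ is a point-charge solution.

After the map $K_1$ we have $X=w+wQ/T$ and $Y=T/w$. These are finite for
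$p\ne0$. At $p=0$ the function $Y$ has a simple pole, and
\begin{equation}
X=z/T,\qquad (X-z/T)\,Y=t+T .
\label{origin}
\end{equation}
Exclude the finitely many $z$ for which $z/T$ is a pole of some $f$
occurring in $\Phi$. Then $A_f$ does not affect (\ref{origin}), and $C_\mu$
adds $\mu$ to $t+T$. Hence (\ref{origin}) holds again after the whole word.

At every stage there are finite sets $\Sigma$ and $\mathcal N$, independent
of $x$, with the following property. At each point $0<|p|<1$ where $X$ or
$Y$ is infinite,
\begin{equation}
\begin{array}{lll}
\text{either}&X=X_j\in\Sigma&\text{and}\quad (X-X_j)Y\in\mathcal N,\\
\text{or}&X=\infty&\text{and}\quad XY\in\mathcal N .
\end{array}
\label{fuchs}
\end{equation}
We check this by induction. The map $A_f$ creates new such points only over
the poles of $f$. It changes the two products in (\ref{fuchs}) by
$\operatorname{res}_{X_j}f$ and by $\lim_{X\to\infty}Xf$. The map $C_\mu$
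preserves the value of $X$ at a pole of $Y$ and adds $\mu$ to both
products. It creates new such points only at the zeros of $Y$, where the
new values are $X=\infty$ and $XY=\mu$.

The final functions $X,Y$ are meromorphic in the unit disc, and by
(\ref{rh}) they extend to the whole sphere. So they are rational in $p$,
with coefficients meromorphic in $x$. Put $R=X$. Then $R(p^*)=R(p)^*$ and
$(Y\,dX)^\sharp=-Y\,dX$. Call the points (\ref{fuchs}) $p_j$, and let $k_j$
be the multiplicities of $R$ there. The differential $Y\,dX$ has at most a
simple pole at $p_j$, with residue $m_j\in\pm k_j\mathcal N$. Outside a
proper analytic set of points $x$ the degree of $R$ and the $k_j$ are
locally constant and the $p_j$ move analytically. The $X_j$ and $m_j$ are
then locally constant as well.

Thus $Y\,dX=E\,dp$, with $E$ of the form (\ref{point}), $b=T$ and
$\phi(z)=z/T$. The condition (\ref{crit}) holds for $|p|\le1$ because $X$
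and $Y$ are finite at uncharged points, and for $|p|>1$ by symmetry.
Finally $c=0$, and $Y=T/w+O(1)$ together with (\ref{origin}) gives
$c'=r/(t+T)$. The right-hand side of (\ref{sol}) is therefore $r^2$, which
proves the claim.

Next we show that there are enough words. Let $f$ have no poles in
$\frac19\le|X|\le9$ and satisfy $|Xf|<1$ there. The map $A_fC_\mu A_{-f}$
is the flow, for time $\mu$, of $\dot X=H_Y$, $\dot Y=-H_X$ with
$H=\ln(Y-f)$. It changes the period of $Y\,dX$ by $2\pi i\mu$, because
$Y-f$ has winding number $-1$. Hence for small $\mu$ the word
\begin{equation}
A_fC_\mu A_{-f}C_{-\mu}
\label{step}
\end{equation}
is canonical on $\D_8$ and has regular factors. Up to $O(\mu^2)$ it is the
flow, for time $\mu$, of the Hamiltonian
\[
h_f=\ln\Bigl(1-\frac{Xf(X)}{M+T}\Bigr).
\]

Let $\mathcal H$ be the closed linear span of the $h_f$ in $C(\D_8)$.
Expanding $h_{\epsilon f}$ in $\epsilon$ we see that $\mathcal H$ contains
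$(Xf)^k(M+T)^{-k}$ for all $k\ge1$. Riemann sums of the Cauchy integral
show that $Xf$ can approximate any Laurent polynomial, in particular
$1+\epsilon X^j$. Taking the term linear in $\epsilon$ we obtain
\[
X^j(M+T)^{-k}\in\mathcal H,\qquad j\in\mathbb Z,\quad k\ge1 .
\]
The function $(M+T)^{-1}$ maps the disc $|M|\le8$ onto a disc which does
not contain zero. Therefore $\mathcal H$ contains every function
holomorphic near $\D_8$.

Now let $\Phi_s$, $0\le s\le1$, with $\Phi_0=\mathrm{id}$, be a smooth
family of injective canonical maps from a neighbourhood of a compact set
$\mathcal C$ into the interior of $\D_8$. Differentiating the exact form
$\Phi_s^*\vartheta-\vartheta$ in $s$ shows that $\Phi_s$ is the flow of a
single-valued holomorphic Hamiltonian $H_s$. Suppose that
\begin{quote}
(H) for some $\delta>0$, each $H_s$ is a uniform limit, on the
$\delta$-neighbourhood of $\Phi_s(\mathcal C)$, of functions holomorphic
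near $\D_8$.
\end{quote}
By a partition of unity in $s$ we approximate $H_s$, on neighbourhoods of
half this size, by a finite sum $\sum_i\mu_i(s)h_{f_i}$ with continuous
$\mu_i$. By Cauchy's estimates and Gronwall's inequality, the flow of this
sum approximates $\Phi_s$ on a fixed neighbourhood of $\mathcal C$.

Divide $[0,1]$ into $N$ equal intervals. On the $k$-th interval replace the
flow by the product of the words (\ref{step}) with $f=f_i$ and
$\mu=\mu_i(k/N)/N$. The error of one step is $o(1/N)$, uniformly in $k$,
so the total error tends to zero. Hence {\it $\Phi_1$ is a uniform limit,
on a neighbourhood of $\mathcal C$, of canonical words with regular
factors}.

Suppose that the family also depends continuously on a parameter $y$ in a
compact set, with $\delta$ independent of $y$. We then take the partition
of unity in $(s,y)$. The resulting words depend continuously on $y$, and
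the approximation is uniform in $y$.

We apply this to a solution $u$ which is small on $\Pi$. The functions
\[
u_s=u(a_sz,a_s\bar z,st)-(1-s)u(0),\qquad a_s=se^{-(1-s)u(0)/2},
\]
are small solutions on $\Pi$ joining $0$ to $u$. Let $G_s$ be their
canonical maps from Proposition~\ref{pr:direct}. Put $\Phi_s=G_sK_s^{-1}$
and $\mathcal C=\D_7$. These maps are close to the identity on $\D_9$, so
the $H_s$ are holomorphic near $\D_8$ and (H) holds. We obtain words $\Phi$
such that $\Phi K_1\to G_1$ on $\D_6$. The $u_{\Phi K_1}$ are point-charge
solutions, and they converge to $u$ by Proposition~\ref{pr:inverse}.

\begin{proposition}\label{pr:approx}
Let $u_y$ be a continuous family of real solutions, holomorphic and
sufficiently small on $\Pi$, with $y$ in a compact set. For any $k$ and
$\varepsilon>0$ there is a family of point-charge solutions $\tilde u_y$,
continuous in $C^\infty(\B)$, such that
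$\|\tilde u_y-u_y\|_{C^k(\B)}<\varepsilon$ for all $y$.
\end{proposition}

\section{Smooth solutions of the hyperbolic equation}
\label{sec:smooth}

For $\kappa=-1$ all smooth solutions are analytic, since the equation is
analytic and elliptic \cite{hopf}. For $\kappa=1$ this is not so, and the
discs must be constructed in another way.

Let $\kappa=1$, and let $u$ be a $C^\infty$ solution which is small in
$C^N$ on a large real ball $\B_\rho$. In this section ``close'' means close
in a prescribed $C^{N'}$ norm. Each of the finitely many steps below loses
finitely many derivatives and passes to a smaller ball. The final $N'$ and
radius are as large as we wish if $N$ and $\rho$ are large and $u$ is small
enough. All the functions constructed are $C^\infty$, and they depend
continuously on $u$ in the $C^\infty$ topology.

On $|p|=1$ the form $\omega$ is imaginary, so its kernel is a real
foliation. The transversal $z=0$ gives, as before, first integrals
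$P=e^{i\varphi}$ and $M\in\mathbb R$. They are close to $p$ and
$t+z/p+\bar zp$, and every first integral on $|p|=1$ is a function of them.

\medskip\noindent{\it First integrals holomorphic in $p$.}
Expand a first integral on $|p|=1$ as $f=\sum f_np^n$. By (\ref{lax}),
\begin{equation}
\begin{split}
r\,\partial_tf_{n+1}&=\partial_zf_n-(n+1)r_tf_{n+1}-\tfrac n2u_zf_n,\\
r\,\partial_tf_n&=\partial_{\bar z}f_{n+1}+nr_tf_n
+\tfrac{n+1}2u_{\bar z}f_{n+1}.
\end{split}
\label{dirac}
\end{equation}
For each $n$ this is a closed symmetric hyperbolic system. If $f_n$ and
$f_{n+1}$ vanish on a disc in the plane $t=0$, they vanish on its domain of
dependence. In that domain $\sum_{k\ge n+2}f_kp^k$ is again a first
integral.

We show that $f_n$ and $f_{n+1}$ can be prescribed on such a disc. At $t=0$
write $M=\sigma(z,\varphi)$, where $\sigma$ is close to
$2\re(ze^{-i\varphi})$. For $f=f(\varphi,M)$ and $j=0,1$ we have
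\[
f_{n+j}(z)=\int_0^{2\pi}e_j(z,\varphi)\,
f\bigl(\varphi,\sigma(z,\varphi)\bigr)\,d\varphi ,
\]
with $e_j$ close to $e^{-i(n+j)\varphi}/2\pi$. Let $\chi$ be a cut-off
function equal to $1$ on the disc. For smooth $g_0,g_1$ put
\begin{equation}
f(\varphi,M)=\sum_{l=0}^1e^{i(n+l)\varphi}\int_{\mathbb R}|\eta|\,d\eta
\int e^{i\eta(M-\sigma(z',\varphi))}\chi(z')g_l(z')\,d^2z' .
\label{radon}
\end{equation}
Integration by parts in $z'$ shows that $f$ is smooth and that
$\|f\|_{C^k}\le C_k\|g\|_{H^{k+3}}$.

As in \cite{bey}, we make in each half $\pm\eta>0$ the change of variables
\[
(\eta,\varphi)\mapsto
\xi=\eta\int_0^1\nabla\sigma\bigl(z'+\tau(z-z'),\varphi\bigr)\,d\tau
\in\mathbb R^2\setminus\{0\}.
\]
It turns the phase $\eta(\sigma(z,\varphi)-\sigma(z',\varphi))$ into
$(z-z')\cdot\xi$. Thus $\mathcal R:g\mapsto\chi\cdot(f_n,f_{n+1})$ is a
matrix pseudodifferential operator with an amplitude homogeneous of degree
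zero. For $u=0$ we have $\xi=2\eta e^{i\varphi}$. The off-diagonal
contributions of the two halves then cancel, and the amplitude is
$\chi(z)\chi(z')\delta_{jl}/4\pi$, so that $\mathcal R=\pi\chi^2$.

For small $u$ the amplitude is close to this one. Hence
$\mathcal R+\pi(1-\chi^2)$ is elliptic, and it is close to $\pi$ times the
identity on a prescribed Sobolev space. It is invertible there and, by
elliptic regularity, on all higher Sobolev spaces. So (\ref{radon})
realizes arbitrary smooth $f_n,f_{n+1}$ on the disc, and $f$ is small when
they are small.

We use this to remove the coefficients with indices $-1,0$ from $P$ and
those with indices $-2,-1$ from $PM$, and then truncate the two series. We
obtain first integrals $\Psi=(w_0,\zeta_0)$ which are holomorphic for
$|p|<1$ and smooth for $|p|\le1$. They satisfy $w_0|_{p=0}=0$ and are close
to
\[
\Psi^0=(p,\ z+tp+\bar zp^2).
\]
Then $\omega=Jw_0^{-2}dw_0\wedge d\zeta_0$, where $J$ is a first integral
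close to $1$. After an affine change of $\zeta_0$ we may assume that
$\Psi=0$ and $J=1$ at $x=0$, $p=0$.

\medskip\noindent{\it Removal of the factor $J$.}
On $|p|=1$ we have $\Psi=\Gamma(P,PM)$ for a map $\Gamma$ close to the
identity. Extend $\Gamma$ to a diffeomorphism of $\mathbb C^2$ close to the
identity. Put $(p',\zeta')=\Gamma^{-1}\Psi$ and
\[
z'=\frac{\zeta'-tp'-p'^2\,\overline{(\zeta'-tp')}}{1-|p'|^4}.
\]
The numerator vanishes on $|p|=1$, where the denominator has a simple zero.
Hence $\Theta:(z,t,p)\mapsto(z',t,p')$ is smooth, is close to the identity
and preserves $|p|=1$. Moreover $\Psi=\Gamma\circ\Psi^0\circ\Theta$.

For $|p|<1$ the map $\Psi^0$ is a submersion whose fibres over a ball are
segments. Also $dJ=J_1\,dw_0+J_2\,d\zeta_0$. Therefore $J$ descends to a
holomorphic function on
\[
W=\Gamma\Psi^0\bigl(\{|x|<\rho\}\times\{|p|<1\}\bigr).
\]
The functions $J_1,J_2$ are again first integrals, smooth for $|p|\le1$,
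because $\partial(w_0,\zeta_0)/\partial(p,z)$ is close to $1$. By induction
all derivatives of $J$ are bounded on $W$, and those of $J-1$ up to a
prescribed order are small.

Let $Z=\Psi(x,p)$ with $x\in\B_{\rho'}$ and $|p|<1$, where
$1\le\rho'\ll\rho$. We claim that the segment $[0,Z]$ lies in $W$. Taking
$t=0$ we see that $\Gamma^{-1}W$ contains the set
\begin{equation}
|w|<1,\qquad |\zeta-w^2\bar\zeta|<\rho\,(1-|w|^4).
\label{wedge}
\end{equation}
Let $(w(s),\zeta(s))=\Gamma^{-1}(sZ)$. Since $|\dot w(s)-w(1)|\le\frac12$,
we have
\[
1-|w(s)|\ge1-s|w(1)|-\tfrac12(1-s)
\ge\tfrac12\max\bigl(1-s,\ 1-|w(1)|\bigr).
\]
The quantity $|\zeta-w^2\bar\zeta|$ is at most $C\rho'(1-|w(1)|)$ at $s=1$,
by the formula for $\Psi^0$. Its Lipschitz constant in $s$ is at most
$C\rho'$. Here $C$ is an absolute constant. So the curve stays in
(\ref{wedge}) if $\rho/\rho'$ is large, which proves the claim.

We can now define
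\[
F(Z)=\int_0^1\bigl(J(sZ)-1\bigr)\frac{ds}s,\qquad
(w_1,\zeta_1)=e^{F}(w_0,\zeta_0).
\]
The function $F$ is small and all its derivatives are bounded, so
$w_1,\zeta_1$ are smooth for $|p|\le1$. Since
$1+w_0F_{w_0}+\zeta_0F_{\zeta_0}=J$, they satisfy (\ref{darboux}). By
(\ref{lax}), $\zeta_1|_{p=0}$ is a holomorphic function of $z$ alone, close
to $z$. Let $\psi$ be its inverse. The functions $w=w_1\psi'(\zeta_1)$ and
$\zeta=\psi(\zeta_1)$ still satisfy (\ref{darboux}), and $\zeta=z$ at
$p=0$. Hence (\ref{polar}) holds. Subtracting the constant from
$Q=\zeta/w$, we obtain normalized discs for $u$ which are close to the flat
ones.

\medskip\noindent{\it The boundary surface.}
The boundaries of these discs lie on one surface $\Lambda$, parametrized by
$(P,M)$. On it $\re\vartheta$ is closed, since $\omega$ is imaginary, and
it is exact by (\ref{period}). In the coordinates $\theta=\arg w$,
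$\xi=\re Q$ this means that $\Lambda$ has the form
\begin{equation}
\Lambda_h:\qquad \ln|w|=h_\xi(\theta,\xi),\qquad \im Q=h_\theta(\theta,\xi),
\label{graph}
\end{equation}
for a small real function $h$, periodic in $\theta$ and defined for
$|\xi|\le11$.

Conversely, let $h$ be smooth and small in $C^5$ on $|\xi|\le6$. We seek
normalized discs with boundary on $\Lambda_h$, adding an unknown real
constant to the second equation (\ref{graph}). At $h=0$ the linearization
is that of Section~\ref{sec:canon}. The implicit function theorem in
$H^1(S^1)$ gives a unique solution near the flat disc, and the constant
vanishes by (\ref{period}).

A continuous holomorphic disc with boundary on a smooth totally real
surface is smooth up to the boundary \cite{chirka}. The linearized problem
is an elliptic Riemann--Hilbert problem, so it is invertible in every
$H^k(S^1)$, $k\ge1$. The discs therefore depend smoothly on $x$ and
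continuously on $h\in C^\infty$. They are analytic in $x$ if $h$ is
analytic. Since $d\vartheta$ is imaginary on $\Lambda_h$, we have
$\omega^\sharp=-\omega$. So the discs define a solution $u_h$, and
$h\mapsto u_h\in C^\infty(\B)$ is continuous. By uniqueness our original
solution is one of the $u_h$.

\medskip\noindent{\it Approximation of the surface.}
By this continuity we may replace $h$ by a real-analytic function, using a
cut-off and convolution with the heat kernel. On $\Lambda_{sh}$,
$0\le s\le1$, write $d\vartheta=ij_s\,d\xi\wedge d\theta$, where $j_s$ is
real and close to $1$. Put
\[
P=e^{i\theta},\qquad M=\int_0^\xi j_s\,d\xi+c_s,
\]
and choose the real constant $c_s$ so that $\vartheta-M\,dP/P$ is exact.
The inverse of this map parametrizes $\Lambda_{sh}$ analytically by a part
of the real cylinder $|P|=1$, $M\in\mathbb R$. It extends to an injective
canonical map $\Gamma_s$ of a thin complex neighbourhood of that part. Let
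\[
\Phi_s=K_s\Gamma_s,\qquad \mathcal C=\{|P|=1,\ -7\le M\le7\}.
\]

We verify (H). In the coordinates $Z=(-i\ln P,M)$ the surface
$K_s\Lambda_{sh}$ is a graph $\im Z=\psi_s(\re Z)$ with $\psi_s$ small in
$C^2$. Hence $|\im Z-\psi_s(\re Z)|^2$ is plurisubharmonic on $\D_9$. Its
sublevel sets in $\D_8$ equal their plurisubharmonic hulls in the interior
of $\D_9$. A function holomorphic near such a compact set is a uniform
limit on it of functions holomorphic in the interior of $\D_9$
\cite[Theorem 4.3.2]{hor}. The $H_s$ are holomorphic near the sublevel sets
of one sufficiently small level, and (H) follows.

Thus canonical words $\Phi$ approximate $\Phi_1$ in
$C^\infty(\mathcal C)$. The form $\re\vartheta$ is exact on the analytic
surface $K_1^{-1}\Phi(\mathcal C)$. So for $|\xi|\le6$ this surface is
$\Lambda_{\tilde h}$, where $\tilde h\to h$ in $C^\infty$. The map
$\Phi^{-1}K_1$ sends the boundaries of its discs into $\mathcal C$, and
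hence (\ref{rh}) holds. By Section~\ref{sec:birat}, $u_{\tilde h}$ is a
point-charge solution. Every step is continuous in additional parameters,
and uniform when these range over a compact set.

\begin{proposition}\label{pr:smooth}
Let $\kappa=1$. There are $N$ and $\rho$ such that the conclusion of
Proposition~\ref{pr:approx} holds for every compact family of solutions
which is continuous in $C^\infty(\B_\rho)$ and sufficiently small in
$C^N(\B_\rho)$.
\end{proposition}

\section{Check of non-invariance and the density theorem}
\label{sec:main}

According to \cite{msw}, a solution is invariant if and only if
\begin{equation}
(\alpha+\beta t)u_t+a(z)u_z+\bar a(\bar z)u_{\bar z}
=2\beta-a'(z)-\bar a'(\bar z)
\label{inv}
\end{equation}
for real constants $\alpha,\beta$ and a holomorphic function $a$, not all
zero. Differentiating $j\ge1$ times in $t$ we obtain
\[
j\beta\,\partial_t^ju+(\alpha+\beta t)\,\partial_t^{j+1}u
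+a\,\partial_t^ju_z+\bar a\,\partial_t^ju_{\bar z}=0 .
\]
For $k\ge0$ consider the determinant
\[
\Delta_k=\det\bigl(j\,\partial_t^ju,\ \ \partial_t^{j+1}u,\ \
\partial_t^ju_z,\ \ \partial_t^ju_{\bar z}\bigr)_{j=k+1,\dots,k+4}.
\]
If $u$ is analytic on a ball and $\Delta_k\ne0$ at one point, then
$\Delta_k\ne0$ on a dense subset. In that case (\ref{inv}) forces
$\alpha=\beta=a=0$, even if it is imposed only on a small open set.

Let $\mathcal E$ be the manifold of real $(k+5)$-jets at the origin which
satisfy (\ref{heav}) and its differential consequences up to that order.
It has two global systems of coordinates. Solving (\ref{heav}) for $u_{tt}$
gives the Taylor coefficients of the Cauchy data at $t=0$. Solving it for
$u_{z\bar z}$ gives the real numbers $\partial_t^ju$ and the complex
numbers $\partial_z^i\partial_t^ju$, $i\ge1$.

In the second system $\Delta_k$ is a polynomial in coordinates of order
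greater than $k$. It is not identically zero, as one sees by taking
\[
\partial_t^{k+1}u=\partial_t^{k+5}u=1,\qquad
\partial_t^{k+2}u_z=1,\qquad \partial_t^{k+3}u_z=i
\]
and all other coordinates zero. Hence every point of $\mathcal E$ is a
limit of points which have the same $k$-jet and satisfy $\Delta_k\ne0$.

Now let $u$ be any smooth solution near a point $x_0$. Translations and
dilations of $z$ and $t$, with the corresponding shifts of $u$, preserve
the class of point-charge solutions. They only change $\phi$ and $b$ and
rescale the charges. So we may assume that $x_0=0$ and $u(0)=0$.

Add polynomials to the Cauchy data of $u$ at $t=0$. If their coefficients
are small enough, the new solutions exist and are close to $u$ on a
neighbourhood of the origin which does not depend on the degrees. For
$\kappa=-1$ this is the Cauchy--Kovalevskaya theorem, and the neighbourhood
is complex. For $\kappa=1$ it is the stability of the hyperbolic Cauchy
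problem. We replace $u(x)$ by the solution $u(\epsilon x)$, with a small
$\epsilon$ chosen once and for all. Then $u$ and its sufficiently small
perturbations satisfy the hypothesis of Proposition~\ref{pr:approx} or of
Proposition~\ref{pr:smooth}.

Fix $k$ and $\varepsilon>0$. Use the Cauchy coordinates on $\mathcal E$,
and let $y_0$ be the jet of $u$. For small $\delta$ we have a continuous
family of solutions $u_y$, $|y-y_0|\le2\delta$, such that $u_y$ has the jet
$y$ and $\|u_y-u\|_{C^k(\B)}<\varepsilon/2$. Choose $y_1$ with
$|y_1-y_0|\le\delta$, with the same $k$-jet as $y_0$ and with
$\Delta_k\ne0$.

Approximate the family by point-charge solutions $\tilde u_y$ so closely
that $\|\tilde u_y-u_y\|_{C^k(\B)}<\varepsilon/2$ and the jets $\tilde y$
of $\tilde u_y$ satisfy $|\tilde y-y|\le\delta$. The continuous map
$y\mapsto y_1+y-\tilde y$ sends the ball $|y-y_0|\le2\delta$ into itself.
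By Brouwer's theorem it has a fixed point, and there $\tilde y=y_1$. This
completes the proof of our main result.

\begin{theorem}\label{th:main}
Let $\kappa=\pm1$ and let $u$ be a $C^\infty$ solution of the heavenly
equation (\ref{heav}) near a point $x_0$. There is a closed ball $U$
centred at $x_0$ with the following property. For every integer $k\ge0$ and
every $\varepsilon>0$ there is a point-charge solution $\tilde u$ on $U$,
given by (\ref{sol}), (\ref{crit}) and (\ref{point}), such that
\begin{enumerate}
\item $\|\tilde u-u\|_{C^k(U)}<\varepsilon$;
\item $\tilde u$ and $u$ have the same derivatives of order at most $k$
at $x_0$;
\item $e^{\tilde u}$ is an algebraic function;
\item the restriction of $\tilde u$ to every non-empty open subset of $U$
is non-invariant.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every finite jet of a smooth solution of (\ref{heav}) is the jet of a
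non-invariant solution with $e^u$ algebraic. In particular, a differential
constraint of finite order which holds for all non-invariant point-charge
solutions holds for all smooth solutions.
\end{corollary}

\section{An obstruction to global approximation}
\label{sec:global}

We now show that $U$ cannot be an arbitrary ball in the domain of $u$.
Take the analytic solution with the Cauchy data
\[
u=|z|^4-3|z|^2,\qquad u_t=0\qquad\text{at }t=0 .
\]
It exists near the disc $|z|\le2$. After a dilation of $t$, which adds a
constant to $u$, it exists near the ball $\B_2$. For the metric
$e^u|dz|^2$ in the plane $t=0$ the circle $|z|=1$ is a geodesic, because
$|z|^2e^u$ is stationary there. The curvature $-2e^{-u}u_{z\bar z}$ is
negative along it. So its Poincar\'e map has real multipliers
$\lambda^{\pm1}$ with $\lambda>1$.

The foliation (\ref{lax}) cuts out on $t=0$ the direction field
$L_1-\kappa p^{-1}L_2$. On $|p|=1$ this field is real for $\kappa=-1$, and
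it becomes real after multiplication by $i$ for $\kappa=1$. Since $u_t=0$,
its trajectories satisfy $|\dot z|=1$ and
$(\arg\dot z)^{\cdot}=-\im(u_z\dot z)$. This is the geodesic equation.
Hence a leaf of the complexified foliation contains a loop whose holonomy
is the complexified Poincar\'e map.

Such a loop persists for every analytic solution $\tilde u$ which is
$C^2$-close to $u$ on $\B_2$. For $\kappa=1$ the real flow on $t=0$,
$|p|=1$ is defined for every solution, and hyperbolic periodic orbits are
stable under $C^1$ perturbations. For $\kappa=-1$ we use the real field
$L_1+\bar pL_2$ on $\mathbb R^3\times\mathbb C^*$. It spans the
intersection of the complex leaves with this manifold, so its Poincar\'e
map is conjugate to the holonomy. The periodic orbit is therefore again
hyperbolic and persists. In both cases the new holonomy preserves $\omega$,
and its multipliers are $\tilde\lambda^{\pm1}$ with $|\tilde\lambda|>1$.

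Suppose that $\tilde u$ is a point-charge solution. By
Proposition~\ref{pr:alg} the field
$\mathbb K=\mathbb C(z,\bar z,t,p,e^{\tilde u/2})$ is closed under
differentiation, and $X,Y$ are algebraic over it. Applying $L_1,L_2$ to
their monic minimal polynomials shows that the coefficients of these
polynomials are first integrals. Two of the coefficients are functionally
independent, since $dX\wedge dY\ne0$. As elements of $\mathbb K$ they are
meromorphic and single-valued near the loop. So they give two independent
meromorphic germs on a transversal which are invariant under the holonomy.

Ziglin's lemma \cite{zig} states that from functionally independent
meromorphic germs one can form the same number of polynomials in them
whose lowest homogeneous parts are algebraically independent. These parts
are rational invariants of the linearized holonomy
$(\xi_1,\xi_2)\mapsto(\tilde\lambda\xi_1,\xi_2/\tilde\lambda)$. But every
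such invariant is a function of $\xi_1\xi_2$, and we have a contradiction.

\begin{theorem}\label{th:global}
For each $\kappa=\pm1$ there is a real-analytic solution of (\ref{heav}) on
a closed ball which is not a $C^2$ limit of point-charge solutions on that
ball.
\end{theorem}

\section{Conclusions and outlook}
\label{sec:concl}

The solutions of \cite{msw} are the case of degree one of a construction
with coverings of arbitrary degree. Once the degree is free, finitely many
point charges suffice to approximate every smooth solution locally by
non-invariant algebraic ones, and to realize every finite jet.

This has a consequence for group foliation. Suppose that the invariants
$t$, $u_t$ and $e^{-u}u_{z\bar z}$ of a solution have independent
differentials at $x_0$. The unknowns of the resolving system of \cite{msw}
are further differential invariants, expressed as functions of these three.
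For the solutions of Theorem~\ref{th:main} they are algebraic functions,
and they converge locally to those of $u$. So the solution of the resolving
system which belongs to $u$ is a limit of algebraic solutions of that
system.

Three questions remain open. Our proof gives no useful bound on the degree
of the covering in terms of $k$ and $\varepsilon$. We have not listed the
invariant members of the family for $n>1$, as was done in \cite{msw} for
$n=1$. Finally, Theorem~\ref{th:global} uses the algebraicity of both first
integrals, so it does not exclude a global approximation by the more
general solutions of Theorem~\ref{th:exact}.

\end{document}
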